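\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\def\nat{{\mathbb N}}
\def\real{{\mathbb R}}

\begin{document}
\title{Lattices of Spreading Models from an Explicit Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Dilworth, Odell and Sar\i: every
countable lattice with a minimum element and no infinite strictly
increasing sequence is the ordered set of spreading models of a
reflexive Banach space. The norm of the space and all of its spreading
models are given by explicit formulas.
\end{abstract}
\maketitle

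\tableofcontents
\setcounter{section}{-1}
\section{Introduction}

The spreading models generated by the normalized weakly null sequences
of a Banach space $X$ form, up to equivalence, a partially ordered set
$SP_w(X)$. It is natural to ask which ordered sets arise in this way.
Dilworth, Odell and Sar\i\ \cite[Theorem 3.1]{DOS} proved that every
countable lattice with a minimum element and no infinite strictly
increasing sequence does, and that $X$ can be taken reflexive.

Their space is an $\ell_p$-sum of Orlicz sequence spaces. The Orlicz
functions are coded by sequences of zeros and ones, which are built by
induction. The spreading models are then identified using the
Lindenstrauss--Tzafriri theory of the sets $C_{M,1}$, a case analysis of
limits of convex combinations, and a decomposition lemma for infinite
direct sums. Leung and Tang \cite{LeT} later treated semi-lattices,
without reflexivity. They use an inductive construction of
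submultiplicative Lorentz weights, the same decomposition lemma, and a
structure theorem from \cite{ACL}.

In this paper we prove the theorem of \cite{DOS} without these tools.
Our norm is
$$\|x\|^2=\|x\|_2^2+\sum_{k=1}^\infty
b_k\big(\|P_kx\|_2^2-\|P_kx\|_{p_k}^2\big),
\qquad b_k=2^{k^2},\quad p_k=2+b_k^{-2},$$
where the $P_k$ are coordinate projections read off from the lattice.
The reason for taking differences of squared norms is that they satisfy
an exact identity on disjoint sums, and this identity computes every
spreading model at once. In \S1 we fix notation and recall the
background. In \S2 we show that the formula defines a reflexive space
and find its spreading models. In \S3 we choose the projections and
prove the theorem. The order-theoretic part of \S3 follows \cite{DOS};
it is the analytic part of their proof that we replace.

\section{Background and notation}

Scalars are real. For a countable set $\Gamma$, $c_{00}(\Gamma)$ is the
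space of finitely supported functions on $\Gamma$, and
$c_{00}=c_{00}(\nat)$. We write $\|\cdot\|_p$ for the $\ell_p$ norm. A
sequence in $c_{00}(\Gamma)$ is \emph{disjoint} if its terms have
pairwise disjoint supports.

A normalized basic sequence $(x_i)$ generates the \emph{spreading model}
$(\tilde x_i)$ if, for all $n$ and all $a=(a_1,\dots,a_n)$,
$$\Big\|\sum_{i=1}^n a_i\tilde x_i\Big\|
=\lim_{\substack{m_1<\dots<m_n\\ m_1\to\infty}}
\Big\|\sum_{i=1}^n a_ix_{m_i}\Big\|.$$
We identify $(\tilde x_i)$ with the norm $N(a)=\|\sum a_i\tilde x_i\|$ on
$c_{00}$. Given non-negative functions $N,N'$ on $c_{00}$, we say that
$N'$ \emph{dominates} $N$ if $N\le CN'$ for some constant $C$. Mutual
domination is called \emph{equivalence}. The set $SP_w(X)$ consists of
the equivalence classes of spreading models generated by normalized
weakly null sequences in $X$, and is ordered by domination.

The first two facts place the theorem in context and are not used in its
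proof.

\begin{fact}\label{fact:necessary}
Let $X$ be separable. Any two elements of $SP_w(X)$ have a least upper
bound \cite{AOST}; that is, $SP_w(X)$ is a \emph{semi-lattice}. If it is
countable, it has no infinite strictly increasing sequence \cite{S}.
\end{fact}

\begin{fact}\label{fact:LeT}\cite{LeT}
Each countable semi-lattice with no infinite strictly increasing
sequence occurs as $SP_w(X)$ for some Banach space $X$.
\end{fact}

From Banach space theory we need only the reflexivity of closed
subspaces of $\ell_2$-sums of reflexive spaces, and the gliding hump
argument in the following form.

\begin{fact}\label{fact:hump}(See \cite[\S1.a]{LT}.)
Let $(y_i)$ be a normalized weakly null sequence in a space with a
basis. There are a subsequence $(y_{m_i})$ and a normalized block
sequence $(x_i)$ with $\|y_{m_i}-x_i\|\to0$. Consequently, if $(y_i)$
generates a spreading model, then every subsequence of $(x_i)$ generates
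the same one.
\end{fact}

\section{Reflexive spaces with explicit spreading models}

In this section we attach a reflexive space to any sequence of subsets
of a countable set. We start with the terms of the series.

\begin{defn}
For $k\in\nat$ let $b_k=2^{k^2}$, $p_k=2+b_k^{-2}$ and
$\theta_k=1-2/p_k$. For a finitely supported function $x$ on any set,
let
$$D_k(x)=b_k\big(\|x\|_2^2-\|x\|_{p_k}^2\big).$$
\end{defn}

Note that $b_k^{-2}/3\le\theta_k\le b_k^{-2}$. If $x$ has at most $n$
nonzero coordinates, H\"older's inequality gives
$n^{-\theta_k}\|x\|_2^2\le\|x\|_{p_k}^2\le\|x\|_2^2$. Hence
\begin{equation}\label{eq:size}
0\le D_k(x)\le b_k(1-n^{-\theta_k})\|x\|_2^2
\le\min\Big(b_k,\frac{\log n}{b_k}\Big)\|x\|_2^2 .
\end{equation}
The second inequality is an equality when $x$ is a multiple of the
indicator of an $n$-element set.

The next lemma will give the triangle inequality. It is a form of the
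well-known $2$-uniform smoothness of $\ell_p$ (see \cite{BCL}), and we
include the proof.

\begin{lem}\label{lem:convex}
For $2<p<\infty$, the function $Q(x)=(p-1)\|x\|_2^2-\|x\|_p^2$ is the
square of a norm on $c_{00}(\Gamma)$ equivalent to $\|\cdot\|_2$.
\end{lem}

\begin{proof}
We have $Q(tx)=t^2Q(x)$ and
$(p-2)\|x\|_2^2\le Q(x)\le(p-1)\|x\|_2^2$. Thus $\sqrt Q$ is the
Minkowski functional of $\{Q\le1\}$, and it suffices to show that $Q$ is
convex on each line $\{x+th:t\in\real\}$. This is clear for lines
through $0$. On any other line $g(t)=\|x+th\|_p^2$ is twice
differentiable. With $v=(x+th)/\|x+th\|_p$ we have
$$g''(t)=2(p-1)\sum_\gamma|v_\gamma|^{p-2}h_\gamma^2
-2(p-2)\Big(\sum_\gamma|v_\gamma|^{p-2}v_\gamma h_\gamma\Big)^2
\le2(p-1)\|h\|_2^2,$$
since $|v_\gamma|\le1$. The last expression is the second derivative of
$(p-1)\|x+th\|_2^2$.
\end{proof}

Let $\Gamma$ be countably infinite, let $(\Gamma_k)_{k=1}^\infty$ be
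subsets of $\Gamma$, and let $P_kx=\mathbf 1_{\Gamma_k}x$. For
$x\in c_{00}(\Gamma)$ put
\begin{equation}\label{eq:norm}
\|x\|^2=\|x\|_2^2+\sum_{k=1}^\infty D_k(P_kx).
\end{equation}
By \eqref{eq:size} the series converges and $\|x\|\ge\|x\|_2$.

\begin{prop}\label{prop:space}
Formula \eqref{eq:norm} defines a norm. The completion $X$ of
$c_{00}(\Gamma)$ is reflexive, and the unit vectors form a normalized,
weakly null, $1$-unconditional basis of $X$.
\end{prop}

\begin{proof}
Write $\|x\|^2=Q_0(x)+\sum_{k\ge1}Q_k(P_kx)$, where
\begin{align*}
Q_0(x)&=\|x\|_2^2-\sum_{k\ge1}b_k^{-1}\|P_kx\|_2^2,\\
Q_k(x)&=D_k(x)+b_k^{-1}\|x\|_2^2
=b_k\big((p_k-1)\|x\|_2^2-\|x\|_{p_k}^2\big)\qquad(k\ge1).
\end{align*}
Each $\sqrt{Q_k}$ is a norm equivalent to $\|\cdot\|_2$. For $k\ge1$ this
is Lemma~\ref{lem:convex}, while $\sqrt{Q_0}$ is a weighted $\ell_2$ norm
with weights between $1-\sum b_k^{-1}>0$ and $1$. So the completion $H_k$
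of $c_{00}(\Gamma)$ under $\sqrt{Q_k}$ is reflexive. Now $\|x\|$ is the
norm of $(x,P_1x,P_2x,\dots)$ in $(\sum_{k\ge0}\oplus H_k)_2$. Hence
$\|\cdot\|$ is a norm and $X$ is reflexive.

The norm is unchanged by changes of signs, and each $D_k$ vanishes on
unit vectors. Thus the unit vectors are a normalized $1$-unconditional
basis. They are weakly null because $X$ is reflexive.
\end{proof}

We can now compute the spreading models of $X$.

\begin{prop}\label{prop:formula}
Let $(x_i)\subseteq c_{00}(\Gamma)$ be disjoint and normalized in $X$,
and suppose that $c_k=\lim_i\|P_kx_i\|_{p_k}$ exists for every $k$. Then
$(x_i)$ generates the spreading model $N$ given by
\begin{equation}\label{eq:model}
N(a)^2=\|a\|_2^2+\sum_{k=1}^\infty c_k^2D_k(a).
\end{equation}
\end{prop}

\begin{proof}
Fix $a\in\real^n$. For $m_1<\dots<m_n$ let
$$y=\sum_{i=1}^na_ix_{m_i}\qquad\text{and}\qquad
u_k=\big(a_i\|P_kx_{m_i}\|_{p_k}\big)_{i=1}^n\in\real^n.$$
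By disjointness, $\|P_ky\|_2^2=\sum_ia_i^2\|P_kx_{m_i}\|_2^2$ and
$\|P_ky\|_{p_k}=\|u_k\|_{p_k}$. Subtracting and adding $b_k\|u_k\|_2^2$
gives
$$D_k(P_ky)=\sum_{i=1}^na_i^2D_k(P_kx_{m_i})+D_k(u_k).$$
Sum over $k$ and add $\|y\|_2^2=\sum_ia_i^2\|x_{m_i}\|_2^2$. Since
$\|x_{m_i}\|=1$, the result is
$$\|y\|^2=\|a\|_2^2+\sum_{k=1}^\infty D_k(u_k).$$
For each $k$, $u_k\to c_ka$ as $m_1\to\infty$. Also
$\|P_kx_i\|_{p_k}\le\|x_i\|_2\le1$, so \eqref{eq:size} gives the summable
bound $0\le D_k(u_k)\le b_k^{-1}\|a\|_2^2\log n$. Dominated convergence
yields \eqref{eq:model}.
\end{proof}

\section{Realizing countable lattices}

This section is devoted to the theorem of Dilworth, Odell and Sar\i.

\begin{thm}\label{thm:main}
Suppose that $L$ is a finite or countably infinite lattice which has a
minimum element and no infinite strictly increasing sequence. Then $L$
is order-isomorphic to $SP_w(X_L)$ for some reflexive Banach space $X_L$
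with a $1$-unconditional basis.
\end{thm}

\begin{remark}
The chain condition is necessary by Fact~\ref{fact:necessary}. The
theorem is not contained in Fact~\ref{fact:LeT}: the spaces of
\cite{LeT} are not reflexive, and their reflexive variants have one
additional spreading model above all the others.
\end{remark}

Fix a sequence $(d_k)_{k=1}^\infty$ in $L$ in which each element of $L$
occurs infinitely often. For $e\in L$ define $N_e\ge0$ on $c_{00}$ by
$$N_e(a)^2=\|a\|_2^2+\sum_{k:\ e\not\le d_k}D_k(a).$$
These functions will represent the spreading models of $X_L$. We first
check that they are ordered like $L$.

\begin{lem}\label{lem:order}
$N_f$ dominates $N_e$ if and only if $e\le f$.
\end{lem}

\begin{proof}
If $e\le f$, then $e\not\le d_k$ implies $f\not\le d_k$, so $N_e\le N_f$.

Suppose that $e\not\le f$, and let $j\ge2$ be one of the infinitely many
indices with $d_j=f$. Then $D_j$ occurs in $N_e^2$ but not in $N_f^2$.
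Put $n=8^{b_j^2}$ and $a=n^{-1/2}(1,\dots,1)\in\real^n$. Then
$\|a\|_2=1$, $n^{-\theta_j}\le1/2$ and $\log n\le3b_j^2$. By
\eqref{eq:size} and its equality case,
$N_e(a)^2\ge D_j(a)\ge b_j/2$, while
$$N_f(a)^2\le1+\sum_{k<j}b_k+\sum_{k>j}\frac{3b_j^2}{b_k}
\le1+2b_{j-1}+\frac{6b_j^2}{b_{j+1}}.$$
The right side is $o(b_j)$ as $j\to\infty$, because
$b_{j+1}/b_j\to\infty$. So $N_f$ does not dominate $N_e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X_L$ be the space of Proposition~\ref{prop:space} for
$$\Gamma=L\times\nat,\qquad\Gamma_k=S_k\times\nat,\qquad
S_k=\big\{e\in\{d_1,\dots,d_k\}:e\not\le d_k\big\}.$$
Consider a disjoint normalized sequence $(x_i)\subseteq c_{00}(\Gamma)$
for which all the limits
\begin{equation}\label{eq:limits}
c_k=\lim_i\|P_kx_i\|_{p_k}\quad(k\in\nat),\qquad
\delta_e=\lim_i\max_n|x_i(e,n)|\quad(e\in L)
\end{equation}
exist. These limits lie in $[0,1]$, and $(x_i)$ generates the spreading
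model $N$ of \eqref{eq:model}.

Let $I=\{e\in L:\delta_e>0\}$. By the chain condition there is a maximal
element $f=\bigvee F$ among the joins of finite sets $F\subseteq I$,
where the empty join is the minimum of $L$. For $e\in I$, maximality
gives $f\vee e=f$. Thus $f$ is the least upper bound of $I$.

\smallskip
\noindent\emph{Claim. $N$ is equivalent to $N_f$.}
\smallskip

Let $\mu_k=\max_{e\in S_k}\delta_e$, with $\mu_k=0$ if $S_k$ is empty.
Since $S_k$ is finite, $\|P_kx_i\|_\infty\to\mu_k$ as $i\to\infty$. Apply
$\|z\|_\infty\le\|z\|_{p_k}\le
\|z\|_\infty^{\theta_k}\|z\|_2^{1-\theta_k}$
to $z=P_kx_i$, which satisfies $\|z\|_2\le1$. In the limit we get
\begin{equation}\label{eq:squeeze}
\mu_k\le c_k\le\mu_k^{\theta_k}.
\end{equation}

If $f\le d_k$, then every element of $I$ is below $d_k$, so
$S_k\cap I=\emptyset$ and $c_k=0$ by \eqref{eq:squeeze}. As $c_k\le1$
for all $k$, it follows that $N\le N_f$.

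For the reverse estimate, choose $K$ with
$F\subseteq\{d_1,\dots,d_K\}$, and choose $\delta\in(0,1]$ with
$\delta_e\ge\delta$ for all $e\in F$. Suppose that $k\ge K$ and
$f\not\le d_k$. Since $f=\bigvee F$, some $e\in F$ satisfies
$e\not\le d_k$. This $e$ lies in $S_k$, so $c_k\ge\delta$ by
\eqref{eq:squeeze}. For $k<K$ we use
$D_k(a)\le b_k\|a\|_2^2\le b_kN(a)^2$. Altogether
$$N_f^2\le\Big(\delta^{-2}+\sum_{k<K}b_k\Big)N^2,$$
and the claim is proved.

By Fact~\ref{fact:hump} and a diagonal argument, every spreading model
generated by a normalized weakly null sequence in $X_L$ is also
generated by a disjoint normalized sequence for which the limits
\eqref{eq:limits} exist. So it is equivalent to some $N_f$.

Conversely, given $e\in L$, let $x_i$ be the unit vector at $(e,i)$.
This sequence is disjoint, normalized and weakly null, the limits
\eqref{eq:limits} exist, and $I=\{e\}$. So its spreading model is
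equivalent to $N_e$.

Hence, sending $e$ to the class of spreading models equivalent to $N_e$
maps $L$ onto $SP_w(X_L)$. By Lemma~\ref{lem:order} this map is an order
isomorphism.
\end{proof}

\begin{remark}
Three ideas in this section come from \cite[\S3]{DOS}: using one
symmetric sequence for each element of $L$, separating these sequences
by testing each principal ideal $\{e:e\le d\}$ at infinitely many
scales, and reducing to a finite join by the chain condition. Sorting
block sequences according to whether their coefficients tend uniformly
to zero is classical; see for example \cite{ACL}. So is the device, used
in Proposition~\ref{prop:space}, of working inside an $\ell_2$-sum of
renormings of one space; compare \cite{DFJP}.
\end{remark}

\begin{remark}
The minimum of $SP_w(X_L)$ is the unit vector basis of $\ell_2$. The
Orlicz construction has by-products beyond Theorem~\ref{thm:main} which
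we have not pursued: it allows any $\ell_p$, $1<p<\infty$, as the
minimum, and it has a variant inside $L_1[0,1]$.
\end{remark}

\end{document}
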